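# The Eigenstate Thermalization Ansatz Entails Exponential Forgetting for Every Initial State and at Finite Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** An environment that monitors an observable changes the way this observable relaxes. Knipschild and Gemmer showed that the change is an exponential damping of the memory kernel, provided the monitoring has infinite resolution, the initial state is diagonal, and all eigenstates of the observable relax in exactly the same way. We derive a damping law from the Gaussian eigenstate thermalization ansatz itself, without these three assumptions. For general energy-dependent ansatz functions, the law governs the whole probability distribution of the observable. Under a sum rule it also holds for the expectation value alone. The error is then of order $\sqrt\delta+N^{-1/8}(\ln N)^{3/8}$ for all initial states and all times, where $\delta$ is the resolution and $N$ the dimension. The power of $\delta$ is optimal. Without the sum rule, the law for the expectation value can fail even as $N\to\infty$.

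## I. Introduction

An environment that gathers information about an observable $A$ destroys coherence between the eigenstates $|a_j\rangle$ of $A$, and thereby alters the dynamics of $A$. If all coherences decay at one rate $\gamma$, the matrix of memory functions coupling the $N$ populations acquires a factor $e^{-\gamma\tau}$. This is familiar from exciton transport [1]. For a many-body system, however, that matrix is no more accessible than the full dynamics.

The eigenstate thermalization hypothesis (ETH) [2,3] suggests a much smaller description. Knipschild and Gemmer [4] assumed that the isolated system has the *regression property*

$$\langle a_j|A(t)|a_j\rangle=g(t)\,a_j\qquad\text{for all }j,t.\tag{1}$$

They deduced that the scalar memory kernel of $\langle A(t)\rangle$ is multiplied by $e^{-\gamma\tau}$, if the initial state is diagonal and the environment resolves every single eigenvalue. They supported (1) by numerical examples and by earlier arguments [3,5]. The argument of Richter, Gemmer and Steinigeweg [5] concerns the traces $\mathrm{Tr}\{A(t)A^n\}$, which average over many eigenstates. Related work studies classical and Markovian behavior under repeated measurements [6,7].

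Random matrix theory controls $\langle a_j|B|a_j\rangle$ very precisely when $B$ is deterministic [8,9]; see also [10]. These theorems do not yield (1), because $B=A(t)$ is built from the same random numbers as $A$. Finite resolution adds a second difficulty. A measurement then leaves coherences among a finite fraction of all eigenstates intact, so every superposition of those states must be controlled.

Here we obtain this control. We show that all states with a nearly sharp value of $A$ produce nearly the same future statistics of $A$, and we compute these statistics. This leads to a damping law for arbitrary initial states and finite resolution. It also shows when the scalar law of Ref. [4] holds and what replaces it otherwise.

## II. Formal statement of the main theorems

The Hamiltonian $H=\sum_{j=1}^NE_j|E_j\rangle\langle E_j|$ has its spectrum in an interval $I$ of width $W$ and is not a multiple of the identity. We set $\hbar=1$ and $A(t)=e^{iHt}Ae^{-iHt}$, and $\|\cdot\|$ is the operator norm. No condition is imposed on the initial state $\rho_0$.

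*Condition 1: Decoherence with Resolution $\delta$*

The state evolves according to

$$\dot\rho=-i[H,\rho]+\gamma\Big(\sum_kL_k\rho L_k^\dagger-\rho\Big),\tag{2}$$

where, for some real pointer readings $y_k$,

$$\sum_kL_k^\dagger L_k=1,\qquad[L_k,A]=0,\qquad\sum_kL_k^\dagger(A-y_k)^2L_k\le\delta^2.\tag{3}$$

The sums may be integrals. We write $\Phi(Y)=\sum_kL_k^\dagger YL_k$.

The environment of Ref. [4] has $L_k=|a_k\rangle\langle a_k|$ and $\delta=0$. Projectors onto bins of width $2\delta$ are also allowed. So is a Gaussian pointer, for which coherences decay at the nonuniform rates $\gamma[1-e^{-(a_j-a_k)^2/8\delta^2}]$.

*Condition 2: Eigenstate Thermalization Ansatz*

The observable is

$$A=d(H)+\sum_{j,l}\sqrt{S_{jl}}\,R_{jl}\,|E_j\rangle\langle E_l|,\tag{4}$$

where the $R_{jl}=R_{lj}$ are independent real standard Gaussians for $j\le l$, and $S_{jl}=s(E_j,E_l)/N$. The real functions $d$ and $s\ge0$ are Lipschitz, $s$ is symmetric, and $s(E,E)>0$. As $N\to\infty$, the distribution of the energies converges weakly to a probability measure $\nu$ whose density on $I$ is bounded below by a positive constant.

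This is Srednicki's ansatz [3] with independent Gaussian factors. It includes the ensembles simulated in Ref. [4]. For a function $b$ on $I$ we write

$$\overline b=\int b\,d\nu,\qquad (Sb)(E)=\int s(E,E')b(E')\,d\nu(E').$$

Complex conjugation is denoted by a star.

*Condition 3: Sum Rule (used for the bounds at finite $N$)*

The observable has the form (4) with $d=0$. The symmetric matrix of variances need not be smooth, but for constants $c_0,c_1>0$ and $n_0$ it obeys

$$\sum_lS_{jl}=1,\qquad S_{jl}\le c_1/N,\qquad(S^{n_0})_{jl}\ge c_0/N.\tag{5}$$

Constant row sums also underlie the argument of Ref. [5]. The mean autocorrelation function is

$$g(t)=\frac1N\sum_{j,l}S_{jl}\cos[(E_j-E_l)t].\tag{6}$$

*Definition: Transition Probabilities*

Under Condition 2, for $\mathrm{Im}\,z>0$, the equation

$$1/m_z=d-z-Sm_z\tag{7}$$

has a unique bounded solution $m_z(E)$ with positive imaginary part. It satisfies $|m_z|\le1/\mathrm{Im}\,z$ and $\overline{m_z}=\int\varrho(dy)/(y-z)$, where $\varrho$ is the limiting eigenvalue distribution of $A$ [11,12]. Let $\Sigma$ be the compact support of $\varrho$. For real $x$, let $m_x$ be any limit point of $m_{x+i\eta}$ as $\eta\downarrow0$.

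We define $P_t(x,dy)$ by requiring, for large $\mathrm{Im}\,z$,

$$\int\frac{P_t(x,dy)}{y-z}=\frac{\Gamma_t(m_zm_x)-\Gamma_t(m_zm_x^*)}{2i\,\overline{\mathrm{Im}\,m_x}},\qquad\Gamma_t(M)=\overline{e^{iEt}(M^{-1}-S)^{-1}e^{-iEt}}.\tag{8}$$

Appendix A shows that these are probability measures and that they extend continuously to all $x\in\Sigma$. They act on continuous functions by $(P_tF)(x)=\int F(y)P_t(x,dy)$. The operators $P_t$ are smooth in $t$, with $P_0=1$ and $\dot P_0=0$.

To define $F(A)$ at finite $N$, we continue $F\in C(\Sigma)$ linearly across any gaps of $\Sigma$ and by constants beyond its ends.

*Definition: Memory Kernels*

Let $p_t(F)$ and $\tilde p_t(F)$ be the expectation values of $F(A)$ without and with the environment. The isolated dynamics defines a kernel $\mathcal K$ and an inhomogeneity $J$ by

$$\dot P_t=-\int_0^tP_{t-\tau}\mathcal K(\tau)\,d\tau,\qquad\dot p_t(F)=-\int_0^tp_{t-\tau}(\mathcal K(\tau)F)\,d\tau+J_t(F).\tag{9}$$

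The *damped solution* $p^\gamma_t$ starts from $p_0$ and obeys

$$\dot p^\gamma_t(F)=-\int_0^te^{-\gamma\tau}\,p^\gamma_{t-\tau}(\mathcal K(\tau)F)\,d\tau+e^{-\gamma t}J_t(F).\tag{10}$$

The scalar version is analogous. Let $a(t)$ and $\tilde a(t)$ be the expectation values of $A$ without and with the environment. Let $g\not\equiv1$ be any convex combination of functions $\cos\omega t$ with $|\omega|\le W$. With $*$ denoting convolution on $[0,t]$, define $K$, $J$ and $a^\gamma$ by

$$\dot g=-K*g,\qquad\dot a=-K*a+J,\qquad\dot a^\gamma=-(e^{-\gamma t}K)*a^\gamma+e^{-\gamma t}J,$$

and $a^\gamma(0)=a(0)$.

*Theorem 1.* Assume Condition 2. Almost surely, for all $F\in C(\Sigma)$, $\gamma>0$ and $t_0<\infty$,

$$\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup\,\big|\tilde p_t(F)-p^\gamma_t(F)\big|=0.\tag{11}$$

The supremum runs over $0\le t\le t_0$, all initial states, and all environments obeying Condition 1. For initial states that commute with $A$, (11) also holds with $J$ omitted from (10).

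*Theorem 2.* Let $\theta_\gamma=\gamma\int_0^\infty e^{-\gamma t}|g(t)|\,dt$, which is less than one.

(a) For arbitrary $H$, $A$ and $\rho_0$, Condition 1 implies

$$\sup_{t\ge0}|\tilde a(t)-a^\gamma(t)|\le\frac{\gamma}{1-\theta_\gamma}\int_0^\infty e^{-\gamma t}\,\|\Phi(A(t))-g(t)A\|\,dt.\tag{12}$$

(b) Assume Condition 3, take $g$ from (6), and put $\epsilon_N=N^{-1/8}(\ln N)^{3/8}$. There is a constant $C=C(c_0,c_1,n_0)$ such that, for $N\ge C$, the following holds with probability at least $1-e^{-\sqrt N/2}$. Every initial state in which $A$ has standard deviation $\Delta$ satisfies

$$|a(t)-g(t)a(0)|\le C(\sqrt\Delta+\epsilon_N),\qquad|t|\le N^2/W.\tag{13}$$

Moreover, simultaneously for all initial states, all $\gamma\ge W/N$ and all environments obeying Condition 1,

$$\sup_{t\ge0}|\tilde a(t)-a^\gamma(t)|\le\frac{C(\sqrt\delta+\epsilon_N)}{1-\theta_\gamma}.\tag{14}$$

(c) In (14), $\sqrt\delta$ cannot be replaced by any function that is $o(\sqrt\delta)$.

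Equations (11) and (14) are the main results. The proofs are in Appendices A and B.

Part (a) contains the theorem of Ref. [4], because under its assumptions both $J$ and the right-hand side of (12) vanish. Setting $\Delta=0$ in (13) establishes the regression property (1), up to $C\epsilon_N$, for every eigenstate, including those at the spectral edges.

## III. Implications of the main theorems

*Scheme of Application*

The scalar damped equation is equivalent to

$$a^\gamma(t)=e^{-\gamma t}a(t)+\gamma\int_0^te^{-\gamma\tau}g(\tau)\,a^\gamma(t-\tau)\,d\tau.\tag{15}$$

This equation appears in Ref. [4] for $a(t)=a(0)g(t)$. Under the sum rule, Theorem 2 permits any isolated signal $a(t)$ as input. Without the sum rule, one solves (7), obtains $P_t$ from (8), and uses (9) and (10). The kernel depends only on $d$, $s$ and $\nu$.

The following corollaries are proved in Appendix C.

*Corollary 1: Decoupling of the Full Distribution*

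Assume Condition 2 with $d=0$ and $S1=1$. Let $U_n(2\cos\phi)=\sin[(n+1)\phi]/\sin\phi$ be the Chebyshev polynomials. Then

$$P_tU_n=g_n(t)U_n,\qquad g_n(t)=\overline{e^{iEt}S^ne^{-iEt}}.\tag{16}$$

Hence (10) splits into independent scalar damping laws, one for each $\langle U_n(A)\rangle$. The expectation value is the case $n=1$. The same polynomials are known to diagonalize the transition operators of free Gaussian Markov processes [13].

*Corollary 2: Zeno Freezing from Any Initial State*

On the event of Theorem 2(b), for $\delta=0$, every $\gamma\ge2W$ and every $\rho_0$,

$$\sup_{t\ge0}\Big|\tilde a(t)-a(0)e^{-K(0)t/\gamma}\Big|\le C\,\frac{W^2}{K(0)}\Big(\epsilon_N+\frac W\gamma\Big).\tag{17}$$

The exponential is the one obtained by timescale separation in Ref. [4]. The bound shows that the finite-size error does not grow with $\gamma$, although a number of measurements of order $\gamma^2/K(0)$ takes place during the relaxation.

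*Corollary 3: Range of Validity of the Scalar Law*

Assume Condition 2, and let $\delta=0$ and $N\to\infty$. Starting from an eigenstate with eigenvalue $x$, the isolated expectation value is

$$\psi_t(x)=\frac{\overline{d\,\mathrm{Im}\,m_x}-2\iint s(E,E')\cos[(E-E')t]\,\mathrm{Im}\,m_x(E)\,\mathrm{Re}\,m_x(E')\,d\nu\,d\nu}{\overline{\mathrm{Im}\,m_x}},\tag{18}$$

extended by continuity to all of $\Sigma$.

(i) Fix $\gamma>0$. The scalar law of Ref. [4] holds for all diagonal initial states with $a(0)\ne0$ if and only if $\psi_t(x)=g(t)x$ for some function $g$. This remains true if the kernel may depend on the state.

(ii) Let $d=0$, let $\nu$ be uniform, and let $s\propto f(E-E')^2$ with $f(W)^2\ne f(0)^2$. Then the scalar law fails for some diagonal initial states.

(iii) In the ensemble of (ii), fix $f$ with $\int f^2d\omega=1$ and take $s=Wf^2$. As $W\to\infty$, we have $\int|\psi_t(x)-g(t)x|^2\varrho(dx)\to0$, where $g(t)=\int f^2\cos\omega t\,d\omega$.

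The ensembles simulated in Ref. [4] are of type (ii), because their row sums change near the ends of the energy window. Part (iii) is consistent with the good agreement reported there for a wide window.

## IV. Physical discussion of the results

The resolution in (14) is measured against the spectral width of $A$, which is of order one. The level spacing, of order $1/N$, plays no role. An environment may therefore leave exponentially many eigenstates mutually coherent and still act on $\langle A\rangle$ almost like a perfect measurement. The reason is (13): once the value of $A$ is fairly sharp, no choice of the remaining amplitudes changes its future by much.

The initial state and the operators $L_k$ may be chosen with full knowledge of $H$ and $A$. For example, an eigenstate of $A$ evolved backwards by a time $t_1$ produces an echo at $t_1$ in the isolated system. Such a state is not diagonal, and its signal is not proportional to $g(t)$. By (15), the echo enters the monitored signal with a weight of about $e^{-\gamma t_1}$. The system thus forgets its preparation at the same rate at which it forgets its history.

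The sum rule says that, on ensemble average, the mean and the variance of $A$ are the same in all energy eigenstates. If they vary, eigenstates of $A$ with different eigenvalues occupy the energy window differently. Their relaxation (18) can then be nonlinear in $x$, so that the expectation value couples to higher moments. Exponential forgetting survives as a law for the distribution.

The results have the following limits. Matrix elements of local observables in lattice models are correlated [14], and (4) ignores these correlations. For such models (12) remains valid, but we have not estimated its right-hand side. Theorem 1 gives no rate and covers bounded time intervals. We do not expect the exponent $1/8$ to be optimal. Finally, the bounds say nothing useful when $\delta$ is comparable to the spectral width, as for purely quadratic decoherence rates.

## V. Summary and conclusion

For observables of the Gaussian ETH form, sufficiently fine monitoring multiplies the memory kernel and the inhomogeneity of the isolated dynamics by $e^{-\gamma t}$. This holds for the distribution of the observable and for every initial state. Under a sum rule it holds for the expectation value alone, with an error bound that is uniform in time and optimal in the resolution. The regression property assumed in earlier work is thereby proved under the sum rule, and in general it is replaced by (18).

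## Appendix A: The ansatz and the regression property

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

### 1. Comparison with a free model

Write $A=d(H)+\sum_iR_iA_i$, where $i$ runs over the pairs $j\le l$. Let $l_i$ be creation operators on the full Fock space, so that $l_i^\dagger l_k$ equals $1$ for $i=k$ and $0$ otherwise. The *free model* of a matrix $M=M_0+\sum_iR_iM_i$ is $M_0\otimes1+\sum_iM_i\otimes(l_i+l_i^\dagger)$.

Put $\ell=\sum_iA_i\otimes l_i$. The free model $\mathsf A$ of $A$ satisfies

$$\mathsf A=d+\ell+\ell^\dagger,\qquad\ell^\dagger b\,\ell=Sb,\tag{A1}$$

for every $b$ diagonal in the energy basis, where $(Sb)_j=\sum_lS_{jl}b_l$. We use two published results.

**(F1)** [15, Theorem 2.1]. Let the $M_i$ be Hermitian $n\times n$ matrices. Let $\sigma^2=\|\sum_{i\neq0}M_i^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $M$. For $u\ge0$, with probability at least $1-e^{-u^2}$, every eigenvalue of $M$ lies within $C[\sqrt{v\sigma}(\ln n)^{3/4}+vu]$ of the spectrum of its free model.

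In our applications the $M_i$ have disjoint supports and a bounded number of entries, each $O(N^{-1/2})$. They give $v=O(N^{-1/2})$ and $\sigma=O(1)$. With $u=N^{1/4}$, the distance is $O(\epsilon_N^2)$ and the failure probability is at most $e^{-\sqrt N}$.

**(F2)** [16, Theorems 2.2 and 2.4]. Let $x_1,\dots,x_r$ and $x_1',\dots,x_r'$ be self-adjoint elements of two unital C\*-algebras. Suppose that the spectrum of $B_0\otimes1+\sum B_i\otimes x_i'$ is contained in that of $B_0\otimes1+\sum B_i\otimes x_i$, for all Hermitian matrices $B_i$ with rational real and imaginary parts. Then $x_i\mapsto x_i'$ extends to a unital \*-homomorphism.

Assume Condition 2 until the end of Sec. A.4. Consider bounded operator sequences indexed by $N$, modulo those that tend to zero in norm. The spectrum of a self-adjoint element of this quotient consists of the limit points of the spectra along subsequences.

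The free models define nonrandom elements $\mathsf H,\mathsf A,\ell$ of such a quotient. They obey (A1) for all $b\in C(I)$, identified with $b(\mathsf H)$, where $S$ is now the integral operator. By (F1), the Borel–Cantelli lemma and (F2), there is almost surely a \*-homomorphism taking $\mathsf H,\mathsf A$ to the classes of the sequences $H,A$. This way of combining (F1) and (F2) is taken from Refs. [15,17].

### 2. Factorization at a real spectral value

We first bound $m=m_{x+i\eta}$ uniformly in $0<\eta\le1$, using estimates of the type developed in Ref. [11]. By (7), the positive function $q=-\mathrm{Im}(1/m)$ satisfies

$$q=\eta+S(|m|^2q).$$

The Schur test with the function $|m|q$ shows that $|m|S|m|$ has norm at most one on $L^2(\nu)$.

Let $I'$ be an interval so short that $s\ge c$ on $I'\times I'$. Testing the operator on $|m|1_{I'}$ gives $\int_{I'}|m|^2d\nu\le1/c$. Hence $\overline{|m|^2}\le C$, and by (7) the function $1/m$ is uniformly bounded and Lipschitz. In particular,

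$$|m(E)|\ge\big(|m(E_0)|^{-1}+C|E-E_0|\big)^{-1}.$$

Squaring and integrating over $E$ shows that $|m(E_0)|$ is bounded. Thus $c\le|m|\le C$.

Because $s(E,E)>0$, some power of $S$ has a strictly positive kernel. The equation for $q$ therefore gives $c\overline q\le q\le C\overline q$. It also shows that $q/\overline q$ is uniformly Lipschitz.

By the Arzelà–Ascoli theorem, along a subsequence $\eta\to0$ the quantities $m$, $q/\overline q$, $\eta/\overline q$ and $\overline q$ converge uniformly. Call the limits $m$, $h>0$, $\beta\ge0$ and $\kappa\ge0$. They satisfy

$$1/m=d-x-Sm,\qquad h=\beta+S(|m|^2h),\qquad\mathrm{Im}(1/m)=-\kappa h.\tag{A2}$$

For any solution of (7), multiplying out and using (A1) gives

$$\mathsf A-z=(1+\ell^\dagger m_z)\,m_z^{-1}\,(1+m_z\ell).\tag{A3}$$

At $z=x$ both $m_+=m$ and $m_-=m^*$ are solutions. With $V_\pm=-h^{1/2}m_\pm\ell h^{-1/2}$ we obtain

$$\mathsf A-x=h^{1/2}(1-V_\mp^\dagger)(hm_\pm)^{-1}(1-V_\pm)h^{1/2},\tag{A4}$$

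$$V_\pm^\dagger bV_\pm=Tb:=h^{-1}S(|m|^2hb),\qquad T1=1-\beta/h.$$

If $\beta>0$, then $\|V_\pm\|<1$, so $\mathsf A-x$ is invertible. This happens for every $x\notin\Sigma$, since there $\overline q=O(\eta)$.

Conversely, take a limit of the normalized traces tensored with the Fock vacuum. By (A3), this state assigns the value $\overline{m_z}$ to $(\mathsf A-z)^{-1}$ for large $\mathrm{Im}\,z$, so $\mathsf A$ has distribution $\varrho$ in it. The spectrum of $\mathsf A$ is therefore exactly $\Sigma$.

For $x\in\Sigma$ it follows that $\beta=0$. Then the $V_\pm$ are isometries and $T$ is a Markov operator. Its kernel is continuous and symmetric with respect to the probability measure $\mu\propto|m|^2h^2\nu$. A power of this kernel is strictly positive, so $T^nb\to\int b\,d\mu$ uniformly.

### 3. All states with a sharp value evolve alike

Call a state $\varphi$ an *$x$-state* if $\varphi((\mathsf A-x)^2)=0$. Such states exist exactly for $x\in\Sigma$.

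*Lemma 1.* The distribution of $\mathsf A(t)$ is the same in all $x$-states. It depends continuously on $x$ and is given by (8) whenever the denominator there is nonzero.

*Proof.* Extend the state to the algebra containing $\ell$. Represent it by a unit vector $u$, so that $\mathsf Au=xu$.

*Step 1: Splitting the vector.* Put $v=h^{1/2}u$ and $\zeta_\mp=(hm_\pm)^{-1}(1-V_\pm)v$. By (A4), $V_\pm^\dagger\zeta_\pm=\zeta_\pm$. A contraction and its adjoint have the same fixed vectors, so $V_\pm\zeta_\pm=\zeta_\pm$.

The operator $(hm_\pm)^{-1}V_\pm$ does not depend on the sign. Hence (A2) gives $\zeta_+-\zeta_-=2i\kappa v$. For $\kappa>0$ we conclude that

$$v=v_++v_-,\qquad V_\pm v_\pm=v_\pm.\tag{A5}$$

For $\kappa=0$, the function $m$ is real and the two signs coincide. Then

$$\langle\zeta,hm\zeta\rangle=\langle\zeta,(1-V)v\rangle=0.$$

The function $hm$ is continuous and has no zero on the interval $I$, so it has a definite sign. Thus $\zeta=0$, and (A5) holds with $v_+=v$ and $v_-=0$.

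*Step 2: Functions of the energy.* By (A5), $\langle v_\pm,bv_\pm\rangle=\langle v_\pm,(T^nb)v_\pm\rangle$ for all $n$. This number therefore equals $\|v_\pm\|^2\int b\,d\mu$.

For $\kappa>0$, the cross term obeys

$$\langle v_-,bv_+\rangle=\langle v_-,T(\chi b)v_+\rangle,\qquad\chi=m^2/|m|^2.$$

Here $\chi$ is nowhere equal to $1$, because $\mathrm{Im}\,m>0$. The identity shows that the functional $b\mapsto\langle v_-,bv_+\rangle$ has a continuous density $k$ with respect to $\mu$, and that $k=\chi\,Tk$.

Let $|k|$ be maximal at $E_0$. Then $|Tk(E_0)|=\max|k|$, which forces $k$ to be constant on the support of $T(E_0,\cdot)$. This support contains $E_0$. Hence $k(E_0)=\chi(E_0)k(E_0)$, and $k=0$.

Now put $\xi_\pm=h^{-1/2}v_\pm$, so that $u=\xi_++\xi_-$. Let $\pi_x$ be the probability measure proportional to $|m|^2h\,\nu$. We have shown the first two of the relations

$$\langle\xi_-,b\xi_+\rangle=0,\qquad\langle\xi_\pm,b\xi_\pm\rangle=\|\xi_\pm\|^2\pi_x(b),\qquad\ell^\dagger b\,\xi_\pm=-S(m_\pm b)\,\xi_\pm.\tag{A6}$$

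The third follows from $\xi_\pm=-m_\pm\ell\xi_\pm$ and (A1). Taking $b=1$ in the first gives $\|\xi_+\|^2+\|\xi_-\|^2=1$.

*Step 3: Resolvents.* Let $\mathrm{Im}\,z$ be large, and put $M_\pm=m_zm_\pm$ and $B_\pm=(1-SM_\pm)^{-1}$. A geometric series and (A6) give

$$(1+\ell^\dagger m_z)^{-1}b\,\xi_\pm=(B_\pm b)\,\xi_\pm.$$

Inverting (A3), and treating the left factor by the adjoint calculation, we find

$$\langle u,b'(\mathsf A-z)^{-1}b\,u\rangle=\sum_\pm\|\xi_\pm\|^2\,\pi_x\big(m_z(B_\mp b')(B_\pm b)\big).\tag{A7}$$

For $\kappa=0$ the two values of $\pi_x(\cdots)$ are identical. For $\kappa>0$, the measure $\pi_x$ is proportional to $(m_+-m_-)\nu$. Since $S$ and $M_\pm B_\pm=(M_\pm^{-1}-S)^{-1}$ are symmetric,

$$\overline{(M_+-M_-)(B_-b')(B_+b)}=\overline{b'\,(M_+B_+-M_-B_-)\,b}.$$

After division by $\overline{m_+-m_-}$, the right-hand side is invariant under exchange of the signs. The two values in (A7) thus agree again, and (A7) does not depend on $u$.

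The choice $b=e^{-iEt}$, $b'=e^{iEt}$ gives (8). The resolvents determine the distribution.

Finally, weak\* limit points of $x_n$-states with $x_n\to x$ are $x$-states, so uniqueness implies continuity. The points with $\overline{\mathrm{Im}\,m_x}>0$ are dense in $\Sigma$, because $\varrho$ has the bounded density $\overline{\mathrm{Im}\,m_x}/\pi$. ∎

We now have $(P_tF)(x)=\varphi(F(\mathsf A(t)))$ for any $x$-state $\varphi$. The inequality $\|[\mathsf H,Y]\|\le W\|Y\|$ gives $\|\partial_t^nP_t\|\le W^n$. Also $\dot P_0=0$, since $\varphi([\mathsf H,F(\mathsf A)])=0$. The derivative of the first equation in (9) is then a Volterra equation of the second kind, which defines a unique, exponentially bounded kernel $\mathcal K$.

### 4. Return to finite dimension

For real $F\in C(\Sigma)$, put $X_t[F]=F(A(t))-(P_tF)(A)$.

*Lemma 2.* Almost surely, for all $F$, $t$ and $\epsilon>0$ there is a $\Lambda$ such that

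$$\pm X_t[F]\le\epsilon+\Lambda(A-y)^2\qquad\text{for all real }y\text{ and all }N\ge\Lambda.\tag{A8}$$

*Proof.* We use a compactness argument familiar from the theory of unique state extensions [18]. If the claim fails, there are dimensions $N_n\ge n$, reals $y_n$ and states such that

$$|\langle X_t[F]\rangle_n|>\epsilon+n\langle(A-y_n)^2\rangle_n.$$

Both $X_t[F]$ and $A$ are bounded uniformly in $N$. Hence the $y_n$ are bounded and $\langle(A-y_n)^2\rangle_n\to0$.

Take the limit of these states along a free ultrafilter and compose it with the homomorphism of Sec. A.1. The result is an $x$-state with $|\varphi(F(\mathsf A(t)))-(P_tF)(x)|\ge\epsilon$. This contradicts Lemma 1. ∎

### 5. A quantitative version under the sum rule

*Lemma 3.* Assume Condition 3 and put $X_t=A(t)-g(t)A$. For $N\ge C$, with probability at least $1-e^{-\sqrt N/2}$, we have $\|A\|\le3$ and

$$\pm X\le C\sqrt\eta\,\big[1+(A-y)^2/\eta^2\big].\tag{A9}$$

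This holds for $X=X_t$ and for $X=\ddot X_t/W^2$, simultaneously for all $|t|\le N^2/W$, all real $y$, and all $C\epsilon_N^2\le\eta\le1$.

*Proof.* Both choices have the form $X=w\circ A-w_0A$. Here $\circ$ is the entrywise product in the energy basis, $w$ is Hermitian with $|w_{jl}|\le1$, and $w_0=N^{-1}\sum_{j,l}S_{jl}w_{jl}$.

*Step 1: The free model at fixed $N$.* By (5), $\ell$ is an isometry. Let $\Pi=1-\ell\ell^\dagger$ and $\ell_w=\sum_i(w\circ A_i)\otimes l_i$. Then $\|\ell_w\|\le1$. The operator $b=\ell^\dagger\ell_w-w_0$ is diagonal in the energy basis, with mean zero and norm at most two. The free model of $X$ is

$$\mathsf X=\Pi\ell_w+\ell b+\text{h.c.}$$

Take a unit vector $u$. Put $y_0=\langle u,\mathsf Au\rangle\in[-2,2]$ and $\Delta=\|(\mathsf A-y_0)u\|\le2$. We use a positive commutator, in the manner of Ref. [19]: the identity $[\mathsf A-y_0,\ell]=\Pi$ gives

$$\|\Pi u\|^2\le2\Delta.$$

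Let $u_n=(\ell^\dagger)^nu$ and $u_{-1}=0$. Then

$$\Pi u_{n+1}-y_0\Pi u_n+\Pi u_{n-1}=\Pi(\ell^\dagger)^n(\mathsf A-y_0)u.$$

This is the Chebyshev recursion with a source of norm at most $\Delta$. Since $|U_n(y_0)|\le n+1$,

$$\|\Pi u_n\|\le(n+1)\sqrt{2\Delta}+\tfrac12n(n+1)\Delta\le(n+1)^2\sqrt{2\Delta}.$$

By (5), $b_n=S^nb$ has norm at most $2(1-c_0)^{\lfloor n/n_0\rfloor}$. Inserting $u_n=\ell u_{n+1}+\Pi u_n$ on both sides of a matrix element gives

$$\big|\langle u_{n+1},b_nu_n\rangle-\langle u_{n+2},b_{n+1}u_{n+1}\rangle\big|\le\|b_n\|\big(\|\Pi u_n\|+\|\Pi u_{n+1}\|\big).$$

Summing over $n$ yields $|\langle u,\ell bu\rangle|\le C\sqrt\Delta$. Also $|\langle u,\Pi\ell_wu\rangle|\le\sqrt{2\Delta}$. Therefore $|\langle u,\mathsf Xu\rangle|\le C_0\sqrt\Delta$ for some $C_0\ge1$.

Now $\sqrt\Delta\le\sqrt\eta(1+\Delta^2/\eta^2)$, and $\Delta\le\|(\mathsf A-y)u\|$ for every real $y$. Hence

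$$\pm\mathsf X\le C_0\eta^{-1/2}\mathsf Q,\qquad\mathsf Q=\eta+(\mathsf A-y)^2/\eta.\tag{A10}$$

*Step 2: Transfer to the random matrix.* For $|\vartheta|\le\sqrt\eta/(2C_0)$, consider

$$M=\begin{pmatrix}\eta-\vartheta X&A-y\\A-y&-\eta\end{pmatrix}.$$

By (A10), its free model $\mathsf M$ has Schur complement $\Xi=\mathsf Q-\vartheta\mathsf X\ge\mathsf Q/2$. Let $G$ be the column with entries $1$ and $(\mathsf A-y)/\eta$. Then

$$\mathsf M^{-1}=G\,\Xi^{-1}G^\dagger-\mathrm{diag}(0,1/\eta),\qquad G^\dagger G=\mathsf Q/\eta,$$

so $\|\mathsf M^{-1}\|\le3/\eta$. For $\eta\ge C\epsilon_N^2$, (F1) shows that $M$ has no eigenvalue in $(-\eta/6,\eta/6)$, except with probability $e^{-\sqrt N}$. It also gives $\|A\|\le3$ with the same exceptional probability.

Apply a union bound over a grid of mesh $1/N$ in the parameters $(Wt,y,\eta,\vartheta)$, with $|y|\le3$. The grid has polynomially many points. When $\|A\|\le3$, the matrix $M$ is Lipschitz in these parameters with an absolute constant. So $M$ is invertible for all parameter values.

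Its Schur complement $Q-\vartheta X$, with $Q=\eta+(A-y)^2/\eta$, is then invertible for all allowed $\vartheta$. It is positive at $\vartheta=0$, and hence positive throughout. The extreme values of $\vartheta$ give (A9) for $|y|\le3$. Beyond this range $(A-y)^2$ only increases. ∎

## Appendix B: Proof of the main theorems

### 1. Renewal form of the damped equation

Denote Laplace transforms by hats. By (9), $\hat P(\lambda)=[\lambda+\hat{\mathcal K}(\lambda)]^{-1}$ and $\hat p=(p_0+\hat J)\hat P$ for large $\lambda$. The propagator $P^\gamma_t$ of (10) has the transform $[\lambda+\hat{\mathcal K}(\lambda+\gamma)]^{-1}$. Consequently

$$\hat P(\lambda+\gamma)^{-1}=\hat P^\gamma(\lambda)^{-1}+\gamma,\qquad\hat p^\gamma(\lambda)=\hat p(\lambda+\gamma)\big[1+\gamma\hat P^\gamma(\lambda)\big].\tag{B1}$$

With $F_t=P_t^\gamma F$, the first identity reads

$$F_t=e^{-\gamma t}P_tF+\gamma\int_0^te^{-\gamma\tau}P_\tau F_{t-\tau}\,d\tau.\tag{B2}$$

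The second says that $p^\gamma_t(F)=\mathrm{Tr}\{\rho_0Z_t\}$, where

$$Z_t=e^{-\gamma t}F(A(t))+\gamma\int_0^te^{-\gamma\tau}F_{t-\tau}(A(\tau))\,d\tau.$$

Subtracting (B2), evaluated at $A$, gives

$$Z_t-F_t(A)=e^{-\gamma t}X_t[F]+\gamma\int_0^te^{-\gamma\tau}X_\tau[F_{t-\tau}]\,d\tau.\tag{B3}$$

### 2. An exact equation for the error

The Heisenberg generator of (2) is $\mathcal L=i[H,\cdot\,]+\gamma(\Phi-1)$. The maps $e^{t\mathcal L}$ are unital and completely positive, so they contract the operator norm.

Differentiation gives $\dot Z_t=i[H,Z_t]-\gamma Z_t+\gamma F_t(A)$. By (3), $\Phi$ leaves functions of $A$ unchanged. The error $D_t=e^{t\mathcal L}F(A)-Z_t$ therefore obeys

$$\dot D_t=\mathcal LD_t+\gamma\,\Phi\big(Z_t-F_t(A)\big),\qquad D_0=0.\tag{B4}$$

It suffices to consider real $F$, for which this implies

$$\sup_{\rho_0}|\tilde p_t(F)-p_t^\gamma(F)|=\|D_t\|\le\gamma\int_0^t\big\|\Phi\big(Z_\tau-F_\tau(A)\big)\big\|\,d\tau.\tag{B5}$$

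### 3. Proof of Theorem 1

Set $y=y_k$ in (A8), multiply by $L_k^\dagger$ on the left and $L_k$ on the right, and sum over $k$. By (3),

$$\|\Phi(X_t[F])\|\le\epsilon+\Lambda\delta^2$$

for every admissible environment.

The operator $X_\tau[F]$ is locally Lipschitz in $(\tau,F)$, uniformly in $N$. The pairs $(\tau,F_t)$ with $0\le\tau,t\le t_0$ form a compact set. A finite cover therefore gives the bound $2\epsilon+\Lambda\delta^2$ on this whole set, with a single $\Lambda$.

The weights in (B3) add up to one. Hence (B5) is at most $\gamma t_0(2\epsilon+\Lambda\delta^2)$ for large $N$. Letting $\delta\to0$ and then $\epsilon\to0$ proves (11).

Let $\Phi_0$ be the map built from the eigenprojectors of $A$, which has $\delta=0$. If $[\rho_0,A]=0$, then

$$p_t^\gamma(F)-p_0(F_t)=\mathrm{Tr}\{\rho_0\,\Phi_0(Z_t-F_t(A))\},$$

and this is at most $2\epsilon$ in modulus. Since $p_0(F_t)$ solves (10) with $J=0$, the last assertion follows. ∎

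### 4. Proof of Theorem 2

(a) Equations (B1)–(B5) remain valid with $P_t$ replaced by the number $g(t)$ and $F(A)$ by $A$. Then $F_t(A)=g^\gamma(t)A$, where

$$g^\gamma=e^{-\gamma t}g+\gamma(e^{-\gamma t}g)*g^\gamma.$$

Iterating gives $|g^\gamma|\le1$ and $1+\gamma\int_0^\infty|g^\gamma|\,dt\le(1-\theta_\gamma)^{-1}$. Insert (B3) into (B5) and extend the integral to infinity. The convolution factorizes, which gives (12).

(b) Take the expectation value of (A9) with $y=a(0)$ and $\eta=\max(\Delta,C\epsilon_N^2)$. This gives (13). Summing (A9) over the $L_k$ as above, with $\eta=\max(\delta,C\epsilon_N^2)$, gives

$$\|\Phi(X_t)\|+W^{-2}\|\Phi(\ddot X_t)\|\le C(\sqrt\delta+\epsilon_N),\qquad|t|\le N^2/W.\tag{B6}$$

If $\Delta$ or $\delta$ exceeds one, the corresponding bound follows from $\|X\|\le6$. In (12), the times beyond $N^2/W$ contribute at most $6e^{-N}/(1-\theta_\gamma)$. This proves (14).

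(c) Fix $\gamma$ and $W$, and take equidistant energies and $S_{jl}=1/N$. Let the $L_k$ project onto bins of width $2\delta$, with $L_0$ belonging to $[-\delta,\delta)$. The Laplace transform of (B4) at $\lambda=\gamma$ is

$$(\gamma-\mathcal L)\hat D(\gamma)=\frac{\gamma\,\Phi(\hat X(2\gamma))}{1-\gamma\hat g(2\gamma)}.$$

Write $\mathrm{tr}=\mathrm{Tr}/N$ and $\|Y\|_2^2=\mathrm{tr}\,Y^\dagger Y$. Since $\|\mathcal L\|\le W+2\gamma$ and $|\gamma\hat g(2\gamma)|\le1/2$,

$$\sup_t\|D_t\|^2\ge c\,\|L_0\hat X(2\gamma)L_0\|^2\ge c\,\frac{\|L_0\hat X(2\gamma)L_0\|_2^2}{\mathrm{tr}\,L_0}.$$

As $N\to\infty$, the matrices $A$ and $H$ become free almost surely [20]. In this limit, alternating products of traceless functions of $A$ and of $H$ are orthogonal if their lengths differ. Inner products of such products with the same pattern factorize.

Let $L^\circ$ and $Y_t$ be the traceless parts of $L_0$ and $e^{-iHt}$. The only term of length five in $L_0X_tL_0$ is $L^\circ Y_t^\dagger AY_tL^\circ$. Its Laplace transform has squared norm

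$$\|L^\circ\|_2^4\iint\Big|\int_0^\infty e^{-2\gamma t}\,Y_t(E)^*Y_t(E')\,dt\Big|^2d\nu\,d\nu.$$

The double integral does not depend on $\delta$. It is positive, since its integrand is continuous and positive at $E=E'$. By the semicircle law, $\|L^\circ\|_2^2$ and $\mathrm{tr}\,L_0$ are both of order $\delta$. Hence $\liminf_N\sup_t\|D_t\|\ge c\sqrt\delta$ for small $\delta$. ∎

## Appendix C: Proofs of the corollaries

*Corollary 1.* Here $m_z$ does not depend on $E$, and $m_x=-e^{-i\phi}$ for $x=2\cos\phi$. Expanding (8) gives

$$\int\frac{P_t(x,dy)}{y-z}=\sum_{n\ge0}(-1)^nm_z^{n+1}g_n(t)U_n(x).$$

At $t=0$ this is an expansion of $1/(x-z)$. Insert that expansion on the left and compare powers of $m_z$ to obtain (16). ∎

*Corollary 2.* For $\delta=0$ we have $(A-y_k)L_k=0$, so $\Phi(\dot X_0)=\Phi(i[H,A])=0$. Also $X_0=0$. Integrating (B6) twice gives

$$\|\Phi(X_t)\|\le C\epsilon_NW^2t^2.$$

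For $t>N^2/W$ this bound follows from $\|X_t\|\le6$.

For $t\le1/W$ we have $1-|g(t)|\ge K(0)t^2/3$, where $K(0)=-\ddot g(0)\le W^2$. Thus $1-\theta_\gamma\ge cK(0)/\gamma^2$, and (12) yields

$$|\tilde a-a^\gamma|\le C\epsilon_NW^2/K(0).$$

Next, $\|X_t\|\le6Wt$ and (B3) give $|a^\gamma-a(0)g^\gamma|\le12W/\gamma$.

Finally, $K=-\ddot g-K*\dot g$ and Grönwall's inequality imply

$$|K(t)|\le W^2e^{Wt},\qquad|K(t)-K(0)|\le2W^3te^{Wt}.$$

For $\gamma\ge2W$, the equation $\dot g^\gamma=-(e^{-\gamma t}K)*g^\gamma$ then gives $|\dot g^\gamma|\le2W^2/\gamma$, and in turn

$$\Big|\dot g^\gamma+\frac{K(0)}\gamma g^\gamma\Big|\le\frac{9W^3}{\gamma^2}+\frac{W^2}\gamma e^{-\gamma t}.$$

Integration yields $|g^\gamma(t)-e^{-K(0)t/\gamma}|\le CW^3/(\gamma K(0))$. Adding the three errors proves (17). ∎

*Corollary 3.* Apply (A6) to $e^{i\mathsf Ht}(d+\ell+\ell^\dagger)e^{-i\mathsf Ht}$. The sine terms cancel by the symmetry of $s$, which leaves (18).

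(i) Let $\iota(x)=x$. Every probability measure $p$ on $\Sigma$ is the limiting distribution of some sequence of diagonal states. By Lemma 2 and Theorem 1, the limiting signals are $a(t)=p(P_t\iota)$ and $\tilde a(t)=p(P_t^\gamma\iota)$. Eliminating the kernel from the scalar law of Ref. [4] gives

$$a(0)\big[\hat{\tilde a}(\lambda)-\hat a(\lambda+\gamma)\big]=\gamma\,\hat{\tilde a}(\lambda)\,\hat a(\lambda+\gamma).$$

Both sides are homogeneous quadratic polynomials in $p$. If they agree for all probability measures with $p(\iota)\ne0$, they agree for all signed measures.

The product of the two linear functionals on the right then vanishes on the hyperplane $p(\iota)=0$, so one of them vanishes on all of it. Thus $\iota$ is an eigenfunction of $\hat P(\lambda+\gamma)$ or of $\hat P^\gamma(\lambda)$, and by (B1) of both. As this holds for all large $\lambda$, we get $P_t\iota=g(t)\iota$. The converse follows directly from (B1).

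(ii) Suppose $\psi_t(x)=g(t)x$. Then $\mathrm{tr}\,A^nA(t)-g(t)\,\mathrm{tr}\,A^{n+1}\to0$ for every $n$. Put $r=S1$ and $\omega=E-E'$. Only noncrossing Wick pairings survive as $N\to\infty$ [12], so

$$\mathrm{tr}\,AA(t)\to\iint s\cos\omega t\,d\nu\,d\nu,\qquad\mathrm{tr}\,A^3A(t)\to\iint s\,[r(E)+r(E')]\cos\omega t\,d\nu\,d\nu.$$

Comparing $n=1$ with $n=3$ gives, for all $t$,

$$\iint f(\omega)^2\Big[r(E)+r(E')-2\,\overline{r^2}/\overline r\Big]\cos\omega t\,dE\,dE'=0.$$

The left-hand side is the Fourier transform of an even continuous function of $\omega$, which must therefore vanish. Since $f(0)\ne0$, its value at $\omega=0$ gives $\overline{r^2}=\overline r^{\,2}$. Hence $r$ is constant. But the derivative of $r$ at the lower end of $I$ is a positive multiple of $f(0)^2-f(W)^2\neq0$, a contradiction.

(iii) Put $X=A(t)-g(t)A$. The integral in question equals $\lim_N\|\Phi_0(X)\|_2^2$. For any $u_0>0$,

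$$\|\Phi_0(X)\|_2\le\Big\|\frac1{u_0}\int_0^{u_0}e^{iuA}Xe^{-iuA}\,du\Big\|_2.$$

Let $N\to\infty$ and then $W\to\infty$. By dominated convergence, each noncrossing pairing factorizes into one integral of $f^2$ or $f^2e^{\pm i\omega t}$ per pair. Thus $A$ and $X$ converge in joint moments to uncorrelated, and hence free, members of a semicircular family. Their limiting norms are bounded uniformly in $W$, so the exponentials may be expanded.

The square of the right-hand side therefore tends to

$$\frac{1-g(t)^2}{u_0^2}\int_0^{u_0}\!\!\int_0^{u_0}|\chi_{\rm sc}(u-u')|^2\,du\,du',$$

where $\chi_{\rm sc}$ is the characteristic function of the semicircle law. This expression vanishes as $u_0\to\infty$. ∎
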